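\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{fact}{Fact}
\newtheorem*{thm-others}{Theorem}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ol}{\overline}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Holes of pseudospectra, spectral value sets and rational harmonic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a pseudospectrum of an $n\times n$ matrix can have $\frac12n^2-O(n)$ holes, and that it never has more than $\frac78n^2+n$. Quadratic growth occurs even for nilpotent matrices. The examples are obtained by turning zeros of rational harmonic functions into holes. We also treat spectral value sets, for which we find the exact maximum up to order four.
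\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper is about the topology of the \emph{pseudospectra} of a complex $n\times n$ matrix $A$, that is, of the compact sets
$$\sigma_\eps(A)=\sigma(A)\cup\big\{z\notin\sigma(A):\|(z-A)^{-1}\|\geq 1/\eps\big\},\qquad \eps>0.$$
Here $\sigma(A)$ is the spectrum and $\|\cdot\|$ is the Euclidean operator norm. Each connected component of $\sigma_\eps(A)$ contains an eigenvalue, so there are at most $n$ components, see \cite{TE}. A \emph{hole} of $\sigma_\eps(A)$ is a bounded component of its complement. Holes are not attached to eigenvalues in any such way, and we ask how many of them there can be. Let $H_n$ denote the maximal number of holes, over all $n\times n$ matrices $A$ and all $\eps>0$.

When $A$ is normal, $\sigma_\eps(A)$ is a union of disks of radius $\eps$. Each hole then contains a vertex of the Voronoi diagram of the spectrum, so for $n\geq3$ there are at most $2n-5$ holes. Without normality the shape is essentially arbitrary, by the following special case of a result in \cite{PY}.

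\begin{thm-others}[Pal and Yakubovich]
Let $G_0$ and $G_1$ be bounded domains with $0\in G_1$ and $\ol{G_1}\subset G_0$, and let $0<\eps<\operatorname{dist}(\partial G_0,\partial G_1)$. Then $G_1\subset\sigma_\eps(A)\subset G_0$ for some nilpotent matrix $A$.
\end{thm-others}

\noindent The proof approximates an operator on a Hardy space and gives no estimate for the size of $A$.

Every hole contains a local minimum of the resolvent norm. Criteria for such minima, and non-normal examples, were given by Cornean, Garde, Jensen and Kn\"orr \cite{CGJK}. In the opposite direction, Burke, Lewis and Overton \cite{BLO} used real algebraic geometry to bound the number of components of a rectangular pseudospectrum by a quadratic function of the size. The same kind of argument gives $H_n=O(n^2)$. To our knowledge it has not been decided whether $H_n$ grows faster than $n$.

Our first two theorems show that it does.

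\begin{thm}\label{thm:lower}
For every $n\geq 6$,
$$H_n\geq (n-4)\left\lfloor \frac{n-4}{2}\right\rfloor .$$
\end{thm}

\begin{thm}\label{thm:nil}
For every $n\geq 6$, there is a nilpotent $n\times n$ matrix with a pseudospectrum that has at least $(\lfloor n/2\rfloor-2)^2$ holes.
\end{thm}

The third theorem is an upper bound of the same order.

\begin{thm}\label{thm:upper}
For every $n\geq1$,
$$H_n\leq\min\Big\{(n-1)^2,\ \frac78n^2+n\Big\}.$$
\end{thm}

The proofs are in Section \ref{sec:proofs}.

\vspace{0.3cm}
\noindent{\it Remark.}
\begin{itemize}
\item[(i)] Theorems \ref{thm:lower} and \ref{thm:upper} settle the order of growth of $H_n$. They do not determine the leading constant, which they only confine to $[\frac12,\frac78]$. We return to this in Section \ref{sec:constant}.
\item[(ii)] The matrix in Theorem \ref{thm:nil} has a single eigenvalue. Its pseudospectrum is therefore connected, and its connectivity is about $n^2/4$ or more.
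\item[(iii)] The logarithm of the resolvent norm is subharmonic off the spectrum, so the function whose minima we need cannot be prescribed freely. We get around this by observing that the modulus of a complex harmonic function is the first variation of the norm of a holomorphic $2\times2$ matrix (Lemma \ref{lem:norm}).
\end{itemize}

The three theorems tell us how large a matrix must be to produce a given number of holes.

\begin{cor}\label{cor:size}
For $h\geq1$, let $n(h)$ be the least size of a matrix having a pseudospectrum with at least $h$ holes, and let $n_0(h)$ be the least size of a nilpotent matrix with this property. Then
$$\sqrt{8h/7}-1\leq n(h)<\sqrt{2h}+6,\qquad n(h)\leq n_0(h)<2\sqrt h+6 .$$
\end{cor}

\begin{proof}
Theorem \ref{thm:upper} gives $H_n\leq\frac78(n+1)^2$, and Theorem \ref{thm:lower} gives $H_n\geq\frac12(n-5)^2$ for $n\geq6$. For the last inequality take $n=2\lceil\sqrt h\,\rceil+4$ in Theorem \ref{thm:nil}.
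\end{proof}

Our last theorem concerns the structured version of the problem that arises in control theory \cite{HP}. A \emph{transfer matrix of order $N$} is a function
\begin{equation}\label{eq:F}
F(z)=D+C(z-A)^{-1}B,
\end{equation}
where $A$ is an $N\times N$ matrix and $B,C,D$ are matrices of any compatible sizes. Writing $\widehat\CC$ for the Riemann sphere, we put
\begin{equation}\label{eq:U}
U(F)=\big\{z\in\widehat\CC\setminus\sigma(A):\|F(z)\|<1\big\}.
\end{equation}
The complement of $U(F)$ is called a \emph{spectral value set}. The choice $F(z)=\eps(z-A)^{-1}$ gives back $\sigma_\eps(A)$. Let $K_N$ be the maximal number of components of $U(F)$ over all transfer matrices of order $N$.

For small $N$ the extremal examples come from gravitational lensing. Khavinson and Neumann \cite{KN} proved that the equation $r(z)=\ol z$, with $r$ rational of degree $k\geq2$, has at most $5k-5$ solutions. We need the sharpness of their bound, see \cite{Rhie}, and \cite{MPW} for $k=2,3$.

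\begin{thm-others}[Rhie]
For every $k\geq2$ there is a rational function $r$ of degree $k$ for which $r(z)=\ol z$ has exactly $5k-5$ solutions in $\CC$.
\end{thm-others}

\begin{thm}\label{thm:svs}
For every $N\geq1$,
$$N\left\lfloor \frac N2\right\rfloor\leq K_N\leq\min\Big\{(N-1)^2+1,\ \frac78N^2+N+1\Big\}.$$
Moreover, $K_1=1$, $K_2=2$, $K_3=5$ and $K_4=10$. The lower bound and these four values are attained by transfer matrices of size $2\times2$.
\end{thm}

For comparison, if $F$ is a nonconstant scalar function, then each component of $U(F)$ surrounds a zero of $F$, and there are at most $N$ components. So the growth changes from linear to quadratic already with two inputs and two outputs. Theorem \ref{thm:svs} is proved in Section \ref{sec:svs}.

\section{Proofs of Theorems \ref{thm:lower}, \ref{thm:nil} and \ref{thm:upper}}\label{sec:proofs}

We note first that $H_n$ and $K_N$ are nondecreasing. If $\mu\in\sigma(A)$, then $\sigma_\eps(A)$ contains the closed disk of radius $\eps$ about $\mu$, so $A$ and $A\oplus\mu$ have the same pseudospectra. In \eqref{eq:F} we may likewise replace $A$ by $A\oplus\mu$, adding a zero row to $B$ and a zero column to $C$.

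\subsection{Proof of Theorem \ref{thm:lower}}

Let $\phi$ be a continuous real function on an open subset of $\CC$. We say that $\phi$ \emph{has $h$ wells} if its domain contains disjoint closed disks $\Delta_1,\dots,\Delta_h$, with interior points $z_1,\dots,z_h$, such that
\begin{equation}\label{eq:wells}
\max_j\phi(z_j)<\min_j\ \min_{z\in\partial\Delta_j}\phi(z).
\end{equation}
The following properties are immediate from the definition.

\begin{fact}\label{fact:wells}
\leavevmode
\begin{itemize}
\item[(a)] A nonnegative function with $h$ isolated zeros has $h$ wells.
\item[(b)] Property \eqref{eq:wells} survives a uniformly small perturbation of $\phi$ on the disks, composition of $\phi$ with a strictly increasing function, and a M\"obius change of variable whose pole lies off the disks.
\item[(c)] If $c$ lies strictly between the two sides of \eqref{eq:wells}, then the component of $\{\phi<c\}$ through $z_j$ is contained in $\Delta_j$.
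\end{itemize}
\end{fact}

By (c), if the resolvent norm of a matrix has $h$ wells, then some pseudospectrum of that matrix has at least $h$ holes.

We begin with harmonic functions. The next lemma is the count behind Wilmshurst's extremal harmonic polynomials \cite{Wil}, in which the real and imaginary parts are chosen independently and one of the two nodal sets is a star of lines. This technique was developed further in \cite{LLL} and in \cite[Section 2.3]{KLS}. A zero of a map $\RR^2\to\RR^2$ is \emph{nondegenerate} if the Jacobian does not vanish there.

\begin{lemma}\label{lem:cross}
For all $l,N\geq1$ there is a polynomial $W$ of degree $N$ such that the map $z\mapsto(\Re W(z),\,\Im z^l)$ has exactly $lN$ zeros, all nondegenerate.
\end{lemma}

\begin{proof}
The set $\{\Im z^l=0\}$ consists of the lines $e^{i\theta}\RR$ with $\theta=\pi j/l$, $0\leq j<l$. Take a point $b$ on none of these lines and put $W(z)=c(z-b)^N$. We choose $|c|=1$ so that $\Re W(0)\neq0$ and $\Re(ce^{iN\theta})\neq0$ for each of the $l$ angles $\theta$.

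Fix one of the lines. For real $t$,
$$\frac{d}{dt}\arg(te^{i\theta}-b)=\Im\frac1{t-be^{-i\theta}}\neq0 .$$
Thus $\arg(te^{i\theta}-b)$ runs monotonically through an open interval of length $\pi$, whose endpoints are congruent to $\theta$ modulo $\pi$. It follows that $\arg W$ runs through an open interval of length $N\pi$, whose endpoints are not congruent to $\pi/2$ modulo $\pi$. So $\Re W$ has exactly $N$ zeros on the line, and its derivative along the line is nonzero at each of them.

None of these zeros is the origin. They are therefore distinct for distinct lines, and at each of them the gradient of $\Im z^l$ is nonzero and normal to the line. This proves nondegeneracy.
\end{proof}

With rational functions in place of polynomials, the same total degree yields twice as many zeros as in Wilmshurst's example. A similar gain is known for intersections of rational lemniscates \cite{OP}.

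\begin{lemma}\label{lem:rational}
Let $N\geq2$, $l=\lfloor N/2\rfloor$ and $k=N-l$. There are nonconstant rational functions $S$ and $T$, of degrees at most $k$ and $l$ respectively, such that $S+\ol T$ has at least $lN$ isolated zeros in $\CC$.
\end{lemma}

\begin{proof}
Take $W$ from Lemma \ref{lem:cross} and write $W=p-z^lq$, with $\deg p<l$ and $\deg q=k$. For small $\eta>0$ put
$$S=\frac{z^l+\eta p}{1+\eta q}=z^l+\frac{\eta W}{1+\eta q},\qquad T=-z^l .$$
Since $l\leq k$, the degree of $S$ is at most $k$. We have
$$S+\ol T=2i\,\Im z^l+\frac{\eta W}{1+\eta q}.$$
Dividing the real part by $\eta$ and the imaginary part by $2$, we see that the zeros of $S+\ol T$ are those of the map
$$\Phi_\eta=\Big(\Re\frac{W}{1+\eta q},\ \ \Im z^l+\frac\eta2\,\Im\frac{W}{1+\eta q}\Big).$$
As $\eta\to0$, this map converges in $C^1$ on compact sets to $(\Re W,\Im z^l)$. By the implicit function theorem, the $lN$ nondegenerate zeros of the limit persist for small $\eta$.
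\end{proof}

The next step converts zeros of $S+\ol T$ into wells of a matrix norm. It rests on the familiar principle that the derivative of the norm at the identity is the top eigenvalue of the Hermitian part.

\begin{lemma}\label{lem:norm}
Let $S,T\in\CC$ and $R=\begin{pmatrix}0&S\\T&0\end{pmatrix}$. For $\delta>0$,
\begin{equation}\label{eq:norm}
\Big|\,\|I+\delta R\|^2-1-\delta\,|S+\ol T|\,\Big|\leq\delta^2\|R\|^2 .
\end{equation}
\end{lemma}

\begin{proof}
The number $\|I+\delta R\|^2$ is the largest eigenvalue of $I+\delta(R+R^*)+\delta^2R^*R$. The matrix
$$R+R^*=\begin{pmatrix}0&S+\ol T\\ \ol S+T&0\end{pmatrix}$$
has eigenvalues $\pm|S+\ol T|$. The term $\delta^2R^*R$ moves each eigenvalue by at most $\delta^2\|R\|^2$.
\end{proof}

\begin{lemma}\label{lem:transfer}
Let $S$ and $T$ be rational functions of degrees $k,l\geq1$, and suppose that $S+\ol T$ has $h$ isolated zeros in $\CC$, away from the poles of $S$ and $T$. Then there is a $2\times2$ transfer matrix $F$ of order $k+l$ such that $\|F\|$ has $h$ wells in $\CC\setminus\sigma(A)$.
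\end{lemma}

\begin{proof}
Choose a point $a$ that is neither a pole of $S$ or $T$ nor one of the $h$ zeros. After replacing $z$ by $a+1/z$, we may assume that $S$ and $T$ are finite at infinity. We can then write
$$S(z)=d_1+c_1(z-A_1)^{-1}b_1,\qquad T(z)=d_2+c_2(z-A_2)^{-1}b_2,$$
where $A_1$ and $A_2$ are the companion matrices of the two denominators, the $b_j$ are columns, and the $c_j$ are rows. The function
$$F_\delta(z)=I+\delta\begin{pmatrix}0&S(z)\\T(z)&0\end{pmatrix}$$
has the form \eqref{eq:F} with $A=A_1\oplus A_2$ and
$$B=\begin{pmatrix}0&b_1\\b_2&0\end{pmatrix},\qquad C=\delta\begin{pmatrix}c_1&0\\0&c_2\end{pmatrix},\qquad D=\begin{pmatrix}1&\delta d_1\\ \delta d_2&1\end{pmatrix}.$$
The eigenvalues of $A$ are the poles of $S$ and $T$. By Lemma \ref{lem:norm},
$$\frac{\|F_\delta(z)\|^2-1}{\delta}\longrightarrow\big|S(z)+\ol{T(z)}\big|\qquad(\delta\to0),$$
uniformly on compact subsets of $\CC\setminus\sigma(A)$. By Fact \ref{fact:wells}(a) and (b), $\|F_\delta\|$ has $h$ wells for small $\delta$.
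\end{proof}

It remains to make a transfer matrix dominate a resolvent. For a $2\times2$ transfer matrix \eqref{eq:F} of order $N$, and for $\lambda\in\CC$ and $t>0$, define a matrix of size $N+4$ by
\begin{equation}\label{eq:M}
M_{\lambda,t}=\begin{pmatrix}\lambda I_2&tC&t^2D\\0&A&tB\\0&0&\lambda I_2\end{pmatrix}.
\end{equation}

\begin{lemma}\label{lem:embed}
As $t\to\infty$,
$$t^{-2}\,\big\|(z-M_{\lambda,t})^{-1}\big\|\longrightarrow\frac{\|F(z)\|}{|z-\lambda|^2},$$
uniformly on compact subsets of $\CC\setminus(\sigma(A)\cup\{\lambda\})$.
\end{lemma}

\begin{proof}
Put $\mu=(z-\lambda)^{-1}$ and $X=(z-A)^{-1}$. Block multiplication shows that
$$(z-M_{\lambda,t})^{-1}=\begin{pmatrix}\mu I_2&t\mu CX&t^2\mu^2F(z)\\0&X&t\mu XB\\0&0&\mu I_2\end{pmatrix}.$$
All blocks except the upper right one are $O(t)$.
\end{proof}

Now we prove Theorem \ref{thm:lower}. Let $N=n-4$ and $h=N\lfloor N/2\rfloor$. Lemmas \ref{lem:rational} and \ref{lem:transfer} give a $2\times2$ transfer matrix $F$, of order at most $N$, whose norm has $h$ wells. On the corresponding disks, $\lambda^2|z-\lambda|^{-2}$ tends uniformly to $1$ as $\lambda\to+\infty$. Hence $|z-\lambda|^{-2}\|F(z)\|$ has $h$ wells for some large $\lambda$, which we fix. By Lemma \ref{lem:embed}, the resolvent norm of $M_{\lambda,t}$ has $h$ wells for large $t$. This matrix has size at most $n$, so $H_n\geq h$. \qed

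\subsection{Proof of Theorem \ref{thm:nil}}

Here we must take $\lambda=0$ in \eqref{eq:M}, so the factor $|z-\lambda|^{-2}$ can no longer be made almost constant by moving $\lambda$. We cancel it to high order near $z=1$ instead.

Let $m=\lfloor n/2\rfloor-2\geq1$. Take $W$ from Lemma \ref{lem:cross} with $l=N=m$, and put
$$S(\zeta)=W(\zeta)+\zeta^m,\qquad T(\zeta)=W(\zeta)-\zeta^m,\qquad R(\zeta)=\begin{pmatrix}0&S(\zeta)\\T(\zeta)&0\end{pmatrix}.$$
Then $S+\ol T=2\Re W+2i\,\Im\zeta^m$ has $m^2$ isolated zeros. For $0<\eta\leq1$ let
$$G_\eta(w)=I+\eta^mR\Big(\frac{w-1}{\eta}\Big).$$
Since $R$ has degree at most $m$, the coefficients of this matrix polynomial are bounded independently of $\eta$. Let $\Pi_\eta$ be the Taylor polynomial of degree $m$ of $w^{-2}G_\eta(w)$ at $w=1$. The Cauchy estimates on the disk $|w-1|\leq\frac12$ give
$$w^2\Pi_\eta(w)=G_\eta(w)+O\big(|w-1|^{m+1}\big),\qquad |w-1|\leq\tfrac14,$$
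uniformly in $\eta$.

Substitute $w=1+\eta\zeta$ and apply \eqref{eq:norm} with $\delta=\eta^m$. Since $2m\geq m+1$, we obtain
$$\big\|w^2\Pi_\eta(w)\big\|^2=1+\eta^m\big|S(\zeta)+\ol{T(\zeta)}\big|+O(\eta^{m+1}),$$
uniformly for $\zeta$ in compact sets. By Fact \ref{fact:wells} we can fix $\eta$ so small that $\|w^2\Pi_\eta(w)\|$ has $m^2$ wells inside the disk $|w-1|<\frac14$.

Write $\Pi_\eta(w)=\sum_{j=0}^mP_jw^j$ and put $F(z)=\Pi_\eta(1/z)$. Then $|z|^{-2}\|F(z)\|$ has $m^2$ wells in $\CC\setminus\{0\}$. The function $F$ has the form \eqref{eq:F} with
$$D=P_0,\qquad C=(P_1,\dots,P_m),\qquad B=(I_2,0,\dots,0)^{\mathsf T},$$
where $A$ is the $2m\times2m$ matrix with blocks $I_2$ on the block subdiagonal and zeros elsewhere. Indeed, $(z-A)^{-1}B=(z^{-1}I_2,\dots,z^{-m}I_2)^{\mathsf T}$.

The matrix $M_{0,t}$ is block triangular with nilpotent diagonal blocks, so it is nilpotent. By Lemma \ref{lem:embed}, its resolvent norm has $m^2$ wells for large $t$. Its size is $2m+4$, which equals $n$ when $n$ is even. When $n$ is odd we take $M_{0,t}\oplus0$. \qed

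\subsection{Proof of Theorem \ref{thm:upper}}

We use two classical inequalities, both of which can be found in \cite{DK}. A \emph{real structure} on a complex manifold is an antiholomorphic involution, and the \emph{real part} is its fixed set.

\begin{thm-others}[Harnack, Klein]
The real part of a compact connected Riemann surface of genus $g$ with a real structure consists of at most $g+1$ circles.
\end{thm-others}

\begin{thm-others}[Comessatti]
The real part $\RR X$ of a smooth connected projective surface $X$ with a real structure satisfies $\chi(\RR X)\leq h^{1,1}(X)$.
\end{thm-others}

Let $\mathcal H_N$ be the real vector space of polynomials $P(z,w)$, of degree at most $N$ in each variable, for which $P(z,\ol z)$ is real. For $P\in\mathcal H_N$ the function
$$\widetilde P(z)=\frac{P(z,\ol z)}{(1+|z|^2)^N}$$
extends smoothly to $\widehat\CC$. The next lemma combines the two inequalities in the way that is standard for counting even ovals of plane curves, cf.\ \cite{IV}.

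\begin{lemma}\label{lem:count}
Let $N\geq1$ and $P\in\mathcal H_N$. The set $\{\widetilde P>0\}\subset\widehat\CC$ has at most
$$\min\Big\{(N-1)^2+1,\ \frac78N^2+N+1\Big\}$$
components.
\end{lemma}

\begin{proof}
Let $z_1,\dots,z_c$ lie in distinct components. We may assume that $c\geq2$. Choose $0<\eta<\min_j\widetilde P(z_j)$.

The curves of bidegree $(N,N)$ in $\PP^1\times\PP^1$ that are smooth form a nonempty Zariski open family, and $\mathcal H_N$ is a real form of the space of all equations. So there is a $Q\in\mathcal H_N$, as close as we like to $P-\eta(1+zw)^N$, that defines a smooth curve $\Gamma$ of this bidegree. If $Q$ is close enough, then $\widetilde Q(z_j)>0$ for all $j$, and $\widetilde Q<0$ wherever $\widetilde P\leq0$. Hence $\{\widetilde Q>0\}$ has $c'\geq c$ components, and $\widetilde Q$ is negative somewhere.

The curve $\Gamma$ is connected and has genus $g=(N-1)^2$. It is invariant under the real structure $(z,w)\mapsto(\ol w,\ol z)$, and its real part is the set $\{\widetilde Q=0\}$. This set consists of $L\leq g+1$ disjoint circles, across which $\widetilde Q$ changes sign. The circles cut the sphere into $L+1$ regions, of which at least one is negative. Therefore
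$$c\leq c'\leq L\leq(N-1)^2+1 .$$

For the second bound, suppose first that $N$ is even. Let $X$ be the double cover $y^2=Q(z,w)$ of $\PP^1\times\PP^1$, branched along $\Gamma$. The direct image of its structure sheaf is $\mathcal O\oplus\mathcal O(-N/2,-N/2)$. It follows that $h^{1,0}(X)=0$ and $h^{2,0}(X)=(N/2-1)^2$. The Euler characteristic of $X$ is $2\cdot4-(2-2g)=6+2g$, and so
$$h^{1,1}(X)=4+2g-2\Big(\frac N2-1\Big)^2=\frac32N^2-2N+4 .$$

For the real structure $(z,w,y)\mapsto(\ol w,\ol z,\ol y)$, the real part of $X$ consists of two copies of $\{\widetilde Q\geq0\}$ glued along their boundaries. The set $\{\widetilde Q\geq0\}$ is a union of $c'$ planar surfaces with $L$ boundary circles in all, so its Euler characteristic is $2c'-L$. Comessatti's inequality now reads
$$2(2c'-L)\leq\frac32N^2-2N+4 .$$
Together with $L\leq N^2-2N+2$, this gives
$$c\leq\frac78N^2-\frac32N+2 .$$

If $N$ is odd, we apply this to $(1+zw)P\in\mathcal H_{N+1}$ and get $c\leq\frac78N^2+\frac14N+\frac{11}8$. In both cases $c\leq\frac78N^2+N+1$.
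\end{proof}

\begin{lemma}\label{lem:det}
For every transfer matrix $F$ of order $N$ there is a $P\in\mathcal H_N$ such that each component of $U(F)$ is a component of $\{\widetilde P>0\}$.
\end{lemma}

\begin{proof}
With the notation of \eqref{eq:F}, let
$$P(z,w)=\det\begin{pmatrix}z-A&0&-B&0\\0&w-A^*&0&-C^*\\0&B^*&I&D^*\\C&0&D&I\end{pmatrix}.$$
This polynomial has degree at most $N$ in each variable. For $z\notin\sigma(A)$ and $w=\ol z$, the Schur complement of the first two diagonal blocks is $\begin{pmatrix}I&F(z)^*\\F(z)&I\end{pmatrix}$. Hence
$$P(z,\ol z)=|\det(z-A)|^2\,\det\big(I-F(z)^*F(z)\big).$$
In particular $P\in\mathcal H_N$, and $\widetilde P(\infty)=\det(I-D^*D)$. We see that $\widetilde P>0$ on $U(F)$.

Let $z_0$ be a boundary point of the open set $U(F)$. If $z_0\notin\sigma(A)$, then $\|F(z_0)\|=1$ and $\widetilde P(z_0)=0$. If $z_0\in\sigma(A)$, then $\det(z-A)\to0$ while $0<\det(I-F^*F)\leq1$ as $z\to z_0$ within $U(F)$, and again $\widetilde P(z_0)=0$. Thus $U(F)$ is both open and closed in $\{\widetilde P>0\}$.
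\end{proof}

To prove Theorem \ref{thm:upper}, take $F(z)=\eps(z-A)^{-1}$. The components of $U(F)$ are the holes of $\sigma_\eps(A)$, together with one more component, which contains $\infty$. The theorem follows from Lemmas \ref{lem:count} and \ref{lem:det} with $N=n$. \qed

\subsection{A remark on the constant}\label{sec:constant}

We have shown that
$$\frac12\leq\liminf_{n\to\infty}\frac{H_n}{n^2}\leq\limsup_{n\to\infty}\frac{H_n}{n^2}\leq\frac78 .$$
Better harmonic functions alone will not close this gap. Clearing denominators in $S+\ol T=0$ gives a polynomial equation of bidegree $(k,l)$ in $z$ and $\ol z$. When $k=l$, the functions of Lemma \ref{lem:rational} already attain the B\'ezout number $k^2+l^2$. When $k>l$ and the zero set is finite, Lundberg, Rosen and Zhang \cite{LRZ} proved that the number of zeros is at most
$$\min\big\{k^2+l^2,\ (4l+1)k-5l\big\}.$$
This is at most $\frac23(k^2+l^2)+\frac13(4kl+k)=\frac23(k+l)^2+\frac k3$, which stays well below the upper bound.

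On the other hand, the proof of Theorem \ref{thm:upper} uses only the bidegree of $P$. It makes no use of the subharmonicity of $\log\|F\|$. We therefore suspect that the lower bound is the closer one, but we cannot prove it.

\bigskip
\noindent{\bf Question.} {\em Is $H_n=\frac12n^2+O(n)$?}

\section{Spectral value sets: Proof of Theorem \ref{thm:svs}}\label{sec:svs}

The upper bound is the combination of Lemmas \ref{lem:count} and \ref{lem:det}.

For the lower bounds, suppose that the norm of a transfer matrix $F$ has $h$ wells, and let $c>0$ lie strictly between the two sides of \eqref{eq:wells}. Then $F/c$ is a transfer matrix of the same order, and $U(F/c)$ has at least $h$ components by Fact \ref{fact:wells}(c). In view of Lemma \ref{lem:transfer}, we have the following.

\begin{fact}\label{fact:K}
If $S$ and $T$ are rational functions of degrees $k,l\geq1$ and $S+\ol T$ has $h$ isolated zeros in $\CC$, then $U(F)$ has at least $h$ components for some $2\times2$ transfer matrix $F$ of order $k+l$.
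\end{fact}

With Lemma \ref{lem:rational}, this gives $K_N\geq N\lfloor N/2\rfloor$ for $N\geq2$. In particular $K_2\geq2$. The example $F(z)=\operatorname{diag}(1/z,0)$ shows that $K_1\geq1$.

Finally, take $S=r$ from Rhie's theorem, with $k=N-1$, and $T(z)=-z$. Fact \ref{fact:K} gives
$$K_N\geq5N-10,\qquad N\geq3,$$
so that $K_3\geq5$ and $K_4\geq10$. For $N=1,2,3,4$, the lower bounds $1,2,5,10$ coincide with the upper bound $(N-1)^2+1$. This completes the proof of Theorem \ref{thm:svs}. \qed

\end{document}
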